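# On the Optimal Diversity–Multiplexing Tradeoff of Spatial Multiplexing with Finite Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaldén and Ottersten proved that selecting $L$ out of $N_T$ transmit antennas gives a zero forcing receiver a diversity order of at most $(N_T-L+1)(N_R-L+1)$ in i.i.d. Rayleigh fading. Antenna selection is one particular codebook of rank $L$ precoders, with $\binom{N_T}{L}$ entries. We determine the optimal diversity–multiplexing tradeoff over all codebooks of $K$ precoders, for every $N_T$, $N_R$, $L$ and $K$. The result covers linear receivers, decision feedback receivers and joint decoding, and almost every codebook is optimal. Linear and decision feedback receivers reach the maximal diversity order if and only if $K>\min\{N_T+N_R-2L,\;L(N_T-L)\}$. Joint decoding reaches the entire tradeoff of perfect channel knowledge with a number of precoders bounded in terms of $N_T/L$ and $N_R/L$ alone. For an $N\times N$ channel with $2\le N-L\le L$, two bits of feedback are necessary and sufficient.

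## I. Introduction

A multiple-input multiple-output transmitter with $N_T$ antennas and only $L$ RF chains can recover diversity if the receiver tells it which $L$ spatial directions to use. These may be $L$ of the antennas or, more generally, the columns of a precoder from a fixed codebook [1]. The basic question is how much reliability a given amount of feedback buys at a given data rate.

For antenna selection with $N_R$ receive antennas and zero forcing (ZF), Zhang et al. [2] achieved the diversity order $(N_T-L+1)(N_R-L+1)$ and conjectured it to be maximal. Jaldén and Ottersten [3] proved the conjecture, also for decision feedback (DF) with optimal ordering. Jiang and Varanasi [4] found the corresponding diversity–multiplexing tradeoff under joint decoding. These results allow all antenna subsets. At the other extreme, one precoder gives the tradeoff of Zheng and Tse [5] for an $N_R\times L$ channel.

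Between these extremes, the number of precoders needed for full diversity is known for beamforming [6] and for orthogonal space-time codes [7]. For spatial multiplexing, Mondal and Heath [8] showed that no diversity is lost once the feedback exceeds a threshold depending only on $N_T$ and $L$. The sufficiency of $K>L(N_T-L)$ below is a statement of that kind, and we do not claim it as new. Other work treats the mean capacity of random codebooks [9] or feedback used for power control [10]. To our knowledge, neither the optimal tradeoff for a prescribed codebook size nor the least size that avoids any loss has been determined.

We solve both problems. The converse holds for all codebooks and combines a dimension count with Berndtsson's complex version of Prékopa's theorem [11]. The channel degeneracies that no codebook can avoid are identified by Schofield's theorem on quiver representations [12].

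Section II gives the model and defines the tradeoff curves. Section III states and proves the main result, Theorem 1, and derives the feedback requirements from it.

## II. Problem Statement

### A. System Model

The channel matrix $\mathbf H\in\mathbb C^{N_R\times N_T}$ has i.i.d. $\mathcal{CN}(0,1)$ entries, stays fixed over a block, and is known to the receiver. Let $1\le L\le\nu\triangleq\min(N_T,N_R)$. A *codebook* consists of $K$ matrices $\mathbf W_1,\dots,\mathbf W_K\in\mathbb C^{N_T\times L}$ with spectral norms $\|\mathbf W_k\|\le1$. The receiver feeds back one index $k$ per block and observes

$$\mathbf y=\sqrt\rho\,\mathbf H\mathbf W_k\mathbf s+\mathbf n,$$

where $\mathbf s$ has unit power per stream and $\mathbf n$ is white Gaussian noise of unit variance. Singular values are ordered as $\sigma_1\ge\sigma_2\ge\cdots$. Under the best feedback rule, an outage occurs only when all $K$ precoders fail.

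*Joint decoding.* Let $I_k(\mathbf H)=\ln\det(\mathbf I+\rho\,\mathbf W_k^{\mathrm H}\mathbf H^{\mathrm H}\mathbf H\mathbf W_k)$ and fix $R_0>0$. The outage probability at multiplexing gain $r\in[0,L]$ is

$$P_J=\mathrm P\big(I_k(\mathbf H)<R_0+r\ln\rho\ \text{ for all }k\big).$$

Approximately universal codes [13] attain the exponent of $P_J$ as an error exponent.

*Separate decoding.* Here the $L$ streams are coded independently at equal rates. Let $\mathbf g$ be the column of $\mathbf H\mathbf W_k$ that carries a given stream, and let $\mathbf G$ contain the columns that interfere with it. These are all other columns for a linear receiver, and the columns decoded later for a DF receiver. The stream has

$$\mathrm{SINR}=\min_{\mathbf a}\big\{\rho\|\mathbf g-\mathbf G\mathbf a\|^2+\eta\|\mathbf a\|^2\big\}\ \ge\ \rho\,\sigma_L^2(\mathbf H\mathbf W_k),\tag{1}$$

with $\eta=0$ for ZF and $\eta=1$ for minimum mean square error (MMSE) filtering.

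Fix $\gamma>0$. We write $P_S$ for the probability that for every $k$, and for every decoding order in the DF case, some stream has $\mathrm{SINR}\le\gamma\rho^{r/L}$. We take $0\le r<L$ for ZF and $0<r<L$ for MMSE. At $r=0$ the MMSE diversity depends on $\gamma$ even without feedback [14].

In both settings the diversity order is the limit of $-\ln P/\ln\rho$ as $\rho\to\infty$.

### B. Problem Statement

We seek the largest diversity order over all codebooks of size $K$. The answer involves a closed set $\Theta_K\subset[0,1]$. Put $T(\theta)=1-1/(K\theta)$ and

$$\Theta_1=\{0,1\},\qquad\Theta_2=\{0,\tfrac12,1\},\qquad\Theta_3=\{0,\tfrac13,\tfrac12,\tfrac23,1\}.$$

For $K\ge4$, let $\theta_0=1$ and $\theta_{i+1}=T(\theta_i)$, and put

$$\Theta_K=\{\theta_i,\,1-\theta_i:\ i\ge0\}\ \cup\ \{\theta:\ K\theta(1-\theta)\ge1\}.$$

Write $\lceil\theta\rceil_K$ for the least element of $\Theta_K$ that is at least $\theta$. Up to the factor $K$, this set is the set of scalars that are sums of $K$ orthogonal projections [15]. It also governs the existence of tight fusion frames [16].

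A pair of integers $(p,j)$ with $0\le p\le\nu$ and $0\le j\le\min(p,L)$ is *admissible* if either $j=\min(p,L)$, or

$$p-j\le N_T-L\qquad\text{and}\qquad K(p-j)\left\lceil\frac{L-j}{N_T-p}\right\rceil_K\le p.\tag{2}$$

One should think of $p$ as the rank of $\mathbf H$ and of $j$ as the rank of every $\mathbf H\mathbf W_k$. The *cost* of the pair is

$$e(p,j)=(N_R-p)(N_T-p)+K(p-j)(L-j).$$

Let $d_J(r)$, $0\le r\le L$, be the lower convex envelope of the points $(j,e(p,j))$ over all admissible pairs. Let $d_S$ be the least cost of an admissible pair with $j=L-1$.

The set $\Theta_K$ contains $1/q$ for $q=1,\dots,K$ and has no point in $(0,1/K)$. Hence (2) simplifies for $j=L-1$, and

$$d_S=\min_{\substack{L-1\le p\le\nu\\ K(p-L+1)\le p(N_T-p)}}\big[(N_R-p)(N_T-p)+K(p-L+1)\big].\tag{3}$$

We will show that the optimal tradeoffs are $d_J(r)$ and $(1-r/L)\,d_S$.

The benchmark for joint decoding is the tradeoff $d_\infty(r)$ of a rank $L$ transmitter with perfect channel knowledge, which is also that of antenna selection [4]. It is the lower convex envelope of $(L,0)$ and the points $(j,(N_R-j)(N_T-j))$, $0\le j<L$. All of these points come from admissible pairs, so $d_J\le d_\infty$.

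For $N_T=N_R=8$ and $L=4$ the formulas give the following values.

| $K$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $d_S$ | 5 | 10 | 13 | 16 | 19 | 21 | 23 | 24 | 25 |
| $d_J(2)$ | 12 | 24 | 28 | 32 | 32 | 32 | 32 | 32 | 32 |

Antenna selection reaches the final values 25 and 32 with its 70 subsets.

## III. Proof of the Tradeoff

Besides standard dimension theory of complex varieties [17], we use two published theorems.

*Berndtsson's theorem* [11, Theorems 1.1 and 1.2]. Let $\phi$ be plurisubharmonic on a pseudoconvex domain $D\subset\mathbb C^K\times\mathbb C^N$. Suppose that each slice $D_{\mathbf t}=\{\mathbf z:(\mathbf t,\mathbf z)\in D\}$ is closed under multiplication by scalars of modulus at most one. Suppose also that $\phi(\mathbf t,\cdot)$ is invariant under scalars of modulus one. Then $-\ln\int_{D_{\mathbf t}}e^{-\phi}$ is plurisubharmonic in $\mathbf t$.

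*Schofield's theorem* [12, Theorems 3.3 and 5.4], for the star quiver. A *representation* of dimension $(l_1,\dots,l_K;n)$ is a tuple of linear maps $\mathbf W_k:\mathbb C^{l_k}\to\mathbb C^n$. A *subrepresentation* of dimension $(x_1,\dots,x_K;q)$ consists of subspaces $X_k\subset\mathbb C^{l_k}$ and $Y\subset\mathbb C^n$ of these dimensions with $\mathbf W_kX_k\subset Y$.

Write $\beta\hookrightarrow\alpha$ if every representation of dimension $\alpha$ has a subrepresentation of dimension $\beta$. This relation is transitive. Having such a subrepresentation is a Zariski closed condition, so if $\beta\not\hookrightarrow\alpha$, a generic representation has none. Abbreviate $(x,\dots,x;q)$ to $(x;q)$. The theorem states that $(x;q)\hookrightarrow(x+j;q+p)$ if and only if

$$(p-j)\sum_kx_k'\le pq'\qquad\text{for all }(x_1',\dots,x_K';q')\hookrightarrow(x;q).\tag{4}$$

Below, $c$ and $C$ are positive constants that do not depend on $\rho$. They do not depend on the codebook unless this is stated. "Almost every codebook" means precoders of full rank whose $K$ column spaces lie outside a fixed null set, with any choice of bases.

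**Theorem 1.** *Let $N_T$, $N_R$, $L$ and $K$ be arbitrary, with $L\le\nu$.*

*(a) Every codebook has $P_J\ge c\,\rho^{-d_J(r)}$ for all $\rho\ge1$.*

*(b) Every codebook has $P_S\ge c\,\rho^{-(1-r/L)d_S}$ for all large $\rho$. For linear receivers this holds uniformly over codebooks. For DF receivers, the constant and the range of $\rho$ may depend on the codebook.*

*(c) Almost every codebook attains the diversity orders $d_J(r)$ and $(1-r/L)d_S$, simultaneously for all $r$ and all the receivers of Section II-A.*

Thus a codebook that varies with $\rho$ does not help joint decoding or linear receivers. The proof occupies Sections III-A to III-D.

### A. Unavoidable Rank Losses

A *type* is a tuple of integers $(p,\mathbf j)=(p;j_1,\dots,j_K)$ with $0\le p\le\nu$ and $0\le j_k\le\min(p,L)$. Its mean rank and cost are

$$\bar j=\frac1K\sum_kj_k,\qquad e(p,\mathbf j)=(N_R-p)(N_T-p)+\sum_k(p-j_k)(L-j_k).$$

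A codebook *realizes* the type if some orthogonal projection $\mathbf P$ of rank $p$ satisfies $\operatorname{rank}(\mathbf P\mathbf W_k)\le j_k$ for all $k$. The type is *unavoidable* if every codebook realizes it. Taking $Y=\ker\mathbf P$ shows that this is equivalent to

$$(L-j_1,\dots,L-j_K;\,N_T-p)\hookrightarrow(L;N_T).$$

Consequently, almost every codebook realizes only unavoidable types.

The next lemma evaluates Schofield's recursive criterion in closed form. Reineke [18] makes a related use of that criterion for Kronecker quivers.

**Lemma 1.** *The type $(p;j,\dots,j)$ is unavoidable if and only if $(p,j)$ is admissible.*

*Proof:* We begin with the gaps of $\Theta_K$, that is, the components of $[0,1]\setminus\Theta_K$. They have two properties.

1. The gaps are exactly the intervals $(T(\theta),\theta)$ with $\theta\in\Theta_K$, $\theta>0$ and $T(\theta)<\theta$.
2. The endpoints $a'/b'<a/b$ of a gap, in lowest terms, satisfy $ab'-a'b=1$.

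Both are immediate for $K\le3$. Let $K\ge4$. The inequality $T(\theta)<\theta$ is equivalent to $K\theta(1-\theta)<1$. The sequence $\theta_i$ decreases to the larger root of $K\theta(1-\theta)=1$, and $T(1-\theta_{i+1})=1-\theta_i$. This proves the first property.

The second property holds for the gaps between $\theta_0=1$, $\theta_1=\frac{K-1}{K}$ and $\theta_2=\frac{K-2}{K-1}$. It extends to all gaps because $T^2(\theta)=\frac{(K-1)\theta-1}{K\theta-1}$ and $\theta\mapsto1-\theta$ are given by integer matrices of determinant $\pm1$.

For $0\le x\le q$ and $q\ge1$, let $\mu(x,q)$ be the maximum of $\sum_kx_k'/(Kq')$ over all nonzero $(x_1',\dots,x_K';q')\hookrightarrow(x;q)$. Generic maps are injective, so $q'\ge1$ and $x_k'\le q'$. For $0\le j\le p$, criterion (4) becomes

$$(x;q)\hookrightarrow(x+j;q+p)\iff K\mu(x,q)(p-j)\le p.\tag{5}$$

We prove by induction on $q$ that $\mu(x,q)=\lceil x/q\rceil_K$.

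Write $\mu=\mu(x,q)$ and take a generic representation of dimension $(x;q)$. On its subrepresentations, the function $h=\sum_k\dim X_k-K\mu\dim Y$ is nonpositive and satisfies

$$h(U+U')+h(U\cap U')=h(U)+h(U').$$

Hence there is a largest subrepresentation with $h=0$. Its dimension is the largest vector attaining the maximum that defines $\mu$, so it is invariant under permutations of $k$. Denote this dimension by $(x';q')$. Then $x'/q'=\mu$, and transitivity gives $\mu(x',q')=\mu$. Also $X_k=\mathbf W_k^{-1}Y$, since enlarging $X_k$ would otherwise make $h$ positive.

Suppose first that $q'<q$. Then $\mu>x/q$, and $\mu\in\Theta_K$ by induction. Put $j=x-x'$ and $p=q-q'$. The induced maps on the quotients are injective, so $j\le p$. Applying (5) to $(x';q')$ gives $j/p\ge T(\mu)$. Since $x/q$ is a weighted mean of $\mu$ and $j/p$ with positive weights,

$$T(\mu)\le j/p<x/q<\mu.$$

The first property of the gaps now gives $\mu=\lceil x/q\rceil_K$.

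Suppose next that $q'=q$, so that $\mu=x/q$. We must show that $x/q\in\Theta_K$. Otherwise $x/q$ lies in a gap $(T(\theta),\theta)=(a'/b',a/b)$, and the second property gives

$$(x,q)=(xb'-qa')\,(a,b)+(qa-xb)\,(a',b'),$$

with positive integer coefficients. Call the two summands $(x'',q'')$ and $(j,p)$. By induction $\mu(x'',q'')=\theta$. Since $K\theta(1-T(\theta))=1$, criterion (5) gives $(x'';q'')\hookrightarrow(x;q)$. Thus $\mu\ge\theta>x/q$, a contradiction. This completes the induction.

Now consider the type $(p;j,\dots,j)$. If $j=\min(p,L)$, every projection of rank $p$ realizes it. Otherwise set $x=L-j\ge1$ and $q=N_T-p$. If $x>q$, precoders of full rank do not realize the type. If $x\le q$, then (5) and the formula for $\mu$ give exactly (2). ∎

**Lemma 2.** *If $(p,\mathbf j)$ is unavoidable, then for every codebook the algebraic cone*

$$Z=\{\mathbf H:\ \operatorname{rank}(\mathbf H\mathbf W_k)\le j_k\text{ for all }k\}$$

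*has a component of codimension at most $e(p,\mathbf j)$.*

*Proof:* Consider the Grassmannian of subspaces $Y$ of dimension $N_T-p$. The condition that $\mathbf W_k$ has rank at most $j_k$ modulo $Y$ is locally a rank condition on a $p\times L$ matrix of regular functions. Every component of its solution set therefore has codimension at most $(p-j_k)(L-j_k)$.

The $K$ solution sets have a common point, since the type is unavoidable. The Grassmannian is smooth, so their intersection has codimension at most $\sum_k(p-j_k)(L-j_k)$.

The matrices of rank $p$ have codimension $(N_R-p)(N_T-p)$, and they form a fiber bundle over this Grassmannian through $\mathbf H\mapsto\ker\mathbf H$. The part lying over the intersection is contained in $Z$. ∎

Let $\Phi(r)$ be the lower convex envelope of the points $(\bar j,e(p,\mathbf j))$ over all unavoidable types. It is piecewise linear and nonnegative, with $\Phi(L)=0$, and is therefore nonincreasing. We first prove the statements on joint decoding with $\Phi$ in place of $d_J$. Section III-D shows that $\Phi=d_J$.

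### B. Lower Bounds on the Outage Probability

**Lemma 3.** *Let $Z\subset\mathbb C^{N_R\times N_T}$ be a nonempty algebraic cone of codimension at most $d$, where $d$ is an integer. For $0<\delta,\epsilon\le1$,*

$$\mathrm P\big(\|\mathbf H\|_F\le\delta,\ \operatorname{dist}(\mathbf H,Z)\le\delta\epsilon\big)\ge c\,\epsilon^{2d},$$

*where the distance is in Frobenius norm and $c$ depends only on $\delta$, $N_T$ and $N_R$.*

*Proof:* If $d\ge N_TN_R$, use $\mathbf 0\in Z$. Otherwise every subspace of dimension $d+1$ contains a line of $Z$, by the projective dimension theorem.

Generate the direction of $\mathbf H$ by drawing a uniform subspace of dimension $d+1$, and then a uniform unit vector in it. This vector is within distance $\epsilon$ of a given line in the subspace with probability $\epsilon^{2d}$. The norm of $\mathbf H$ is independent of its direction, so we may take $c=\mathrm P(\|\mathbf H\|_F\le\delta)$. ∎

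**Lemma 4.** *For every codebook and every $\rho$, the function*

$$F(R_1,\dots,R_K)=\mathrm P\big(I_k(\mathbf H)<R_k\text{ for all }k\big)$$

*is log-concave on $(0,\infty)^K$.*

*Proof:* By the Cauchy–Binet formula, $e^{I_k}$ is a sum of squared moduli of polynomials in $\mathbf H$. Hence $I_k$ is plurisubharmonic, and

$$D=\big\{(\mathbf t,\mathbf H):\ \max_k\,[I_k(\mathbf H)-\operatorname{Re}t_k]<0\big\}$$

is pseudoconvex. Since $I_k(\zeta\mathbf H)\le I_k(\mathbf H)$ for $|\zeta|\le1$, the set $D$ is connected and its slices have the required invariance.

Berndtsson's theorem with $\phi=\|\mathbf H\|_F^2$ shows that $-\ln F(\operatorname{Re}\mathbf t)$ is plurisubharmonic. A plurisubharmonic function that depends only on $\operatorname{Re}\mathbf t$ is convex. ∎

*Joint decoding.* Choose $\delta\in(0,1]$ with $L\ln(1+\delta^2)<R_0$. Take an unavoidable type and its cone $Z$ from Lemma 2. If $\|\mathbf H\|_F\le\delta$ and $\operatorname{dist}(\mathbf H,Z)\le\delta\rho^{-1/2}$, then all singular values of $\mathbf H\mathbf W_k$ are at most $\delta$. At most $j_k$ of them exceed $\delta\rho^{-1/2}$. Thus $I_k<R_0+j_k\ln\rho$ for $\rho\ge1$, and Lemma 3 gives

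$$F(R_0+j_1\ln\rho,\dots,R_0+j_K\ln\rho)\ge c\,\rho^{-e(p,\mathbf j)}.$$

Every permutation of $\mathbf j$ gives an unavoidable type of the same cost. Averaging over the permutations with Lemma 4 yields $P_J\ge c\,\rho^{-e(p,\mathbf j)}$ at $r=\bar j$. Taking convex combinations of types, again by Lemma 4, we obtain

$$P_J\ge c\,\rho^{-\Phi(r)},\qquad0\le r\le L,\quad\rho\ge1.\tag{6}$$

*Linear receivers.* By Lemmas 1 and 2, the cone $Z$ on which every $\mathbf H\mathbf W_k$ has rank less than $L$ has a component $Z_0$ of codimension at most $d_S$.

If $\operatorname{dist}(\mathbf H,Z)\le\epsilon$, then for each $k$ there is a unit vector $\mathbf v$ with $\|\mathbf H\mathbf W_k\mathbf v\|\le\epsilon$. Some entry of $\mathbf v$ has modulus at least $L^{-1/2}$. Dividing by this entry gives a candidate $\mathbf a$ in (1), which shows that the corresponding stream has

$$\mathrm{SINR}\le C(\rho\epsilon^2+\eta).\tag{7}$$

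Take $\epsilon^2=\gamma\rho^{r/L-1}/(2C)$. The right side of (7) is then at most $\gamma\rho^{r/L}$ for large $\rho$, because $r>0$ when $\eta=1$. Lemma 3 proves (b) for linear receivers.

*DF receivers.* Fix the codebook. Choose a smooth point $\mathbf H_0$ of $Z_0$ near which the rank of every column submatrix of every $\mathbf H\mathbf W_k$ is constant on $Z_0$. A generic point of $Z_0$ has this property.

Given $k$ and a decoding order, list the streams from the last decoded to the first decoded. There is a first stream in this list whose column in $\mathbf H_0\mathbf W_k$ lies in the span of the preceding columns. Those columns are linearly independent, and they are exactly the interferers of this stream.

By the choice of $\mathbf H_0$, the same dependence holds with bounded coefficients on a small neighborhood $Z_1$ of $\mathbf H_0$ in $Z_0$. Therefore (7) holds for this stream whenever $\operatorname{dist}(\mathbf H,Z_1)\le\epsilon$. The constant depends on the codebook and can be chosen common to all $k$ and all orders.

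Since $Z_1$ is a complex manifold of codimension at most $d_S$, its $\epsilon$-neighborhood has probability at least $c\,\epsilon^{2d_S}$, with $c$ depending on the codebook. Choosing $\epsilon$ as before completes the proof of (b).

### C. Upper Bounds on the Outage Probability

The exponents in the next lemma are familiar from double scattering channels [19]. We give a direct proof of the estimate that we need.

**Lemma 5.** *Let $\mathbf A=\operatorname{diag}(\alpha_1,\dots,\alpha_m)$ be positive definite, and let $\mathbf G$ be $m\times n$ with i.i.d. $\mathcal{CN}(0,1)$ entries, where $m\ge n$. For $t_1\ge\dots\ge t_n>0$,*

$$\mathrm P\big(\sigma_l(\mathbf A\mathbf G)\le t_l\text{ for all }l\big)\le C\prod_{l<l'}\frac{t_l^2}{t_{l'}^2}\ \prod_{h,l}\min\Big(1,\frac{t_l^2}{\alpha_h^2}\Big),$$

*where $C$ depends only on $m$ and $n$.*

*Proof:* Let $\mathbf V$ be an independent $n\times n$ standard complex Gaussian matrix. Let $\mathcal E$ be the event that $\|\mathbf V^{-1}\|\le2$ and that column $l$ of $\mathbf A\mathbf G\mathbf V$ has norm at most $2\sqrt n\,t_l$ for every $l$.

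Condition on a $\mathbf V$ with $\|\mathbf V^{-1}\|\le2$. The entries of $\mathbf G\mathbf V$ are then jointly Gaussian with covariance at least $\mathbf I/4$, so every subset of them has a bounded density. The event $\mathcal E$ forces $|(\mathbf G\mathbf V)_{hl}|\le2\sqrt n\,t_l/\alpha_h$. Hence

$$\mathrm P(\mathcal E)\le C\prod_{h,l}\min(1,t_l^2/\alpha_h^2).$$

Condition instead on a $\mathbf G$ with $\sigma_l(\mathbf A\mathbf G)\le t_l$ for all $l$. Write $\mathbf A\mathbf G=\mathbf U\boldsymbol\Sigma\mathbf O^{\mathrm H}$ with $\mathbf O$ unitary. The matrix $\mathbf V'=\mathbf O^{\mathrm H}\mathbf V$ is standard Gaussian, and $\mathcal E$ occurs if

$$|(\mathbf V'-\mathbf I)_{ll'}|\le\frac1{2n}\min\Big(1,\frac{t_{l'}}{t_l}\Big)\qquad\text{for all }l,l'.$$

This has probability at least $c\prod_{l<l'}t_{l'}^2/t_l^2$. Comparing the two estimates of $\mathrm P(\mathcal E)$ proves the lemma. ∎

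For an integer $M\ge2$ and *levels* $i=1,\dots,M$, define

$$p^{(i)}=\#\{l:\sigma_l(\mathbf H)>2^{-i}\},\qquad j_k^{(i)}=\min\Big\{p^{(i)},\ \#\{l:\sigma_l(\mathbf H\mathbf W_k)>2^{-i}/M\}\Big\}.$$

We call this sequence of $M$ types the *profile* of $\mathbf H$, and write $e^{(i)}$ for the cost at level $i$. Each coordinate is nondecreasing in $i$, so at most $(M+1)^{\nu+KL}$ profiles are possible.

**Lemma 6.** *Draw the $\mathbf W_k$ with i.i.d. $\mathcal{CN}(0,1)$ entries, ignoring the norm constraint. With probability one, the following hold for all large $M$.*

*(i) For every $\mathbf H$, the type at each level is unavoidable.*

*(ii) For each possible profile, the probability over $\mathbf H$ that $\|\mathbf H\|\le M$ and that $\mathbf H$ has this profile is at most $M^C4^{-\sum_ie^{(i)}}$.*

*Proof:* Almost surely the precoders realize only unavoidable types. By compactness there is then a $\delta>0$ with the following property. For every type $(p,\mathbf j)$ that is not unavoidable, and every orthogonal projection $\mathbf P$ of rank $p$, some $k$ has $\sigma_{j_k+1}(\mathbf P\mathbf W_k)\ge\delta$.

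Suppose such a type occurs at level $i$. Let $\mathbf P$ project onto the $p$ leading right singular vectors of $\mathbf H$. Since $\mathbf H^{\mathrm H}\mathbf H\succeq4^{-i}\mathbf P$, some $k$ has both $j_k<p$ and $\sigma_{j_k+1}(\mathbf H\mathbf W_k)\ge2^{-i}\delta$. For $M>1/\delta$ this contradicts the definition of $j_k^{(i)}$, which proves (i).

For (ii), fix a profile. We first bound its probability over both $\mathbf H$ and the precoders, restricted to $\|\mathbf H\|\le M$ and $\max_k\|\mathbf W_k\|\le M$. Put

$$b_h=\#\{i:p^{(i)}<h\},\qquad a_{k,l}=\#\{i:j_k^{(i)}<l\}.$$

The definition of the profile and the inequality $\sigma_l(\mathbf H\mathbf W_k)\le M\sigma_l(\mathbf H)$ give

$$\sigma_h(\mathbf H)\le M2^{-b_h},\qquad\sigma_l(\mathbf H\mathbf W_k)\le M^22^{-a_{k,l}}.$$

Moreover $\sigma_h(\mathbf H)>2^{-b_h-1}$ whenever $b_h<M$.

Given $\mathbf H$, the matrices $\mathbf H\mathbf W_k$ are independent. Each has the singular values of $\mathbf A\mathbf G$, where $\mathbf A$ holds the $\nu$ singular values of $\mathbf H$ and $\mathbf G$ is a $\nu\times L$ standard Gaussian matrix. Counting levels gives

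$$\sum_{l<l'}(a_{k,l'}-a_{k,l})=\sum_ij_k^{(i)}\big(L-j_k^{(i)}\big),\qquad\sum_{h,l}(a_{k,l}-b_h)^+=\sum_ip^{(i)}\big(L-j_k^{(i)}\big).$$

Lemma 5 therefore bounds the conditional probability of the constraints on $\mathbf H\mathbf W_k$ by

$$M^C\,4^{-\sum_i(p^{(i)}-j_k^{(i)})(L-j_k^{(i)})}.$$

Next apply Lemma 5 with $\mathbf A=\mathbf I$ to $\mathbf H$ or its transpose. The same counting bounds the probability of the constraints on $\mathbf H$ by

$$M^C\,4^{-\sum_i(N_R-p^{(i)})(N_T-p^{(i)})}.$$

The joint probability is thus at most $M^C4^{-\sum_ie^{(i)}}$.

There are polynomially many profiles. After increasing $C$, Markov's inequality and the Borel–Cantelli lemma give the same bound for almost every fixed tuple of precoders, for all profiles and all large $M$. The restriction $\|\mathbf W_k\|\le M$ is void for large $M$. ∎

Fix precoders for which Lemma 6 holds, and choose $M$ with $4^M\le\rho<4^{M+1}$. The event $\|\mathbf H\|>M$ has probability at most $Ce^{-M^2/2}$ and does not affect any exponent. We will use the bound

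$$\sigma_l(\mathbf H\mathbf W_k)>2^{-a_{k,l}-1}/M\qquad\text{whenever }a_{k,l}<M.\tag{8}$$

*Joint decoding.* Since $\sum_l(M-a_{k,l})=\sum_ij_k^{(i)}$, inequality (8) gives $I_k\ge(\ln4)\sum_ij_k^{(i)}-O(\ln M)$. An outage therefore implies

$$\sum_ij_k^{(i)}\le rM+O(\ln M)\qquad\text{for every }k.\tag{9}$$

Every level is unavoidable, and $\Phi$ is convex, nonincreasing and Lipschitz. Hence

$$\sum_ie^{(i)}\ge\sum_i\Phi\big(\bar j^{(i)}\big)\ge M\Phi(r)-O(\ln M).$$

Summing over the profiles gives

$$P_J\le(\ln\rho)^{O(1)}\rho^{-\Phi(r)}.\tag{10}$$

*Separate decoding.* By (1), an outage implies $\sigma_L^2(\mathbf H\mathbf W_k)\le\gamma\rho^{r/L-1}$ for every $k$. By (8), all $j_k^{(i)}$ are then at most $L-1$ on the first $(1-r/L)M-O(\ln M)$ levels.

Each of these levels costs at least $d_S$. If $p\ge L-1$, raising every $j_k$ to $L-1$ keeps the type unavoidable and does not increase its cost, so Lemma 1 applies. If $p<L-1$, the cost exceeds $(N_R-L+1)(N_T-L+1)\ge d_S$. All other levels have nonnegative cost, so

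$$P_S\le(\ln\rho)^{O(1)}\rho^{-(1-r/L)d_S}.\tag{11}$$

Multiplying each $\mathbf W_k$ on the right by a fixed invertible matrix changes the singular values of $\mathbf H\mathbf W_k$ by bounded factors. This affects only the $O(\ln M)$ terms above. Hence (10) and (11) hold for almost every codebook in the sense of Theorem 1.

### D. Reduction to Equal Ranks

It remains to prove that $\Phi=d_J$. Lemma 1 gives $\Phi\le d_J$. For the reverse inequality, it suffices to show that each vertex $(r_0,\Phi(r_0))$ of the graph of $\Phi$ comes from an unavoidable type with all $j_k$ equal. This is automatic for $r_0=0$ and $r_0=L$.

At an interior vertex, choose $\lambda>0$ such that $\Phi(r)+\lambda r$ is minimized only at $r_0$, with minimum value $\Lambda$. There are finitely many types. Hence there is an $\omega>0$ such that every unavoidable type satisfies one of the following:

- $\bar j=r_0$ and $e=\Phi(r_0)$;
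- $e+\lambda\bar j\ge\Lambda+\omega$.

Fix a codebook for which Lemma 6 holds, and take $\rho=4^M$ and $r=r_0$. Compare the lower bound (6) with Lemma 6(ii). For every large $M$, some profile must satisfy both (9) and

$$\sum_ie^{(i)}\le M\Phi(r_0)+O(\ln M).$$

This profile has $\sum_i\big(e^{(i)}+\lambda\bar j^{(i)}\big)\le M\Lambda+O(\ln M)$. Thus all but $O(\ln M)$ of its levels are of the first kind.

On those levels the vectors $\mathbf j^{(i)}$ are coordinatewise nondecreasing and have the same sum $Kr_0$. They therefore coincide with a single integer vector $\mathbf j^*$. For large $M$, inequality (9) forces $j_k^*\le r_0$ for every $k$. Since the mean of $\mathbf j^*$ is $r_0$, every $j_k^*$ equals $r_0$.

This proves $\Phi=d_J$. Part (a) of Theorem 1 is now (6), and part (c) follows from (a), (b), (10) and (11). ∎

### E. The Feedback Needed for Maximal Diversity

The choice $p=L-1$ in (3) recovers the diversity bound of [3] for every codebook. We can now say exactly when it is attained.

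**Corollary 1.** *The equality $d_S=(N_T-L+1)(N_R-L+1)$ holds if and only if*

$$K>\min\{N_T+N_R-2L,\ L(N_T-L)\}.$$

*Proof:* Write $p=L-1+i$. The objective in (3), minus its value at $i=0$, equals

$$i\,(K-N_T-N_R+2L-2+i).$$

Suppose that some feasible $i\ge1$ makes this negative. Then $K\le N_T+N_R-2L$. Also $K\le p(N_T-p)/i\le L(N_T-L)$, because $p/i\le L$. Conversely, these two inequalities make $i=1$ feasible and the difference negative. ∎

Antenna subsets use feedback far less efficiently. Let $N_T=N_R=2L\ge4$, so that $2L+1$ generic precoders give the maximal diversity order $(L+1)^2$. Consider instead any family of $K$ antenna subsets. Some antenna lies in at least half of them. Repeating this observation gives a set of at most $1+\log_2K$ antennas that meets every subset.

The channels whose columns vanish on these antennas form a subspace of codimension at most $2L(1+\log_2K)$. On this subspace every $\mathbf H\mathbf W_k$ has a zero column. By Lemma 3, the maximal diversity order requires $K>2^{L/2}$ subsets.

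Joint decoding needs much less feedback than separate decoding.

**Corollary 2.** *Let $L<\nu$.*

*(i) We have $d_J=d_\infty$ on all of $[0,L]$ whenever*

$$K\ge2+\frac{N_TN_R}{L}\Big(\frac1{N_T-L}+\frac1{N_R-L}\Big).$$

*(ii) If $N_T=N_R=N$, then $d_J=d_\infty$ for $K\ge\lceil N/L\rceil+2$, and $d_J\ne d_\infty$ for $K<N/L$.*

*(iii) If $N_T=N_R=N$ and $2\le N-L\le L$, then $d_J=d_\infty$ if and only if $K\ge4$.*

*Proof:* Put $u=N_T-L$, $v=N_R-L$ and $S=N_TN_R/L$. For an admissible pair, put $x=L-j$ and $y=p-j$. Its cost is

$$e=(u+x-y)(v+x-y)+Kxy.$$

With $g(x)=(u+x)(v+x)$, we have $d_\infty(L-x)\le\min\{g(x),Sx\}$. Since $d_\infty$ is convex and $d_J\le d_\infty$, the two curves agree if $e\ge d_\infty(L-x)$ for all admissible pairs. This is clear when $xy=0$.

(i) The assumption on $K$ gives

$$e\ge g(x)-y(u+v)\Big(1-\frac{Sx}{uv}\Big).$$

If $Sx\ge uv$, then $e\ge g(x)$. If $Sx<uv$ and $y(u+v)\le uv$, then $g(x)\ge uv$ gives $e\ge Sx$. If $y(u+v)>uv$, then $e\ge Kxy\ge Sx$.

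(ii) Suppose first that $u\le L$, so that the assumption reads $K\ge4$. Then

$$e\ge(u+x-y)^2+4xy=4ux+(u-x-y)^2=g(x)+y(y+2x-2u).$$

For $x\le u$ this is at least $4ux$, which is the chord of $d_\infty$ between $x=0$ and $x=u$. For $x\ge u$ it is at least $g(x)$.

Suppose next that $u>L$. Then $K\ge N/L+2\ge N^2/(Lu)$. Let $xy>0$ and $q=N-p$. Admissibility implies $Kxy\le pq$.

If $x/q>L/N$, then $j/p<L/N$, since $x+j=L$ and $q+p=N$. This gives $y/p>u/N$ and hence $Kxy>pq$, a contradiction. So $x/q\le L/N<1/2$, which implies $x(q-x)\le q^2Lu/N^2$. Using $y=u-(q-x)$, we obtain

$$e\ge q^2+\frac{N^2}{Lu}\,xy=Sx+q^2-\frac{N^2}{Lu}\,x(q-x)\ge Sx.$$

Finally, if $KL<N$, the columns of all precoders lie in a hyperplane. The pair $(1,0)$ is then admissible by Lemma 1. Its cost is $(N-1)^2+KL<N^2=d_\infty(0)$.

(iii) Sufficiency is contained in (ii). For $K\le3$, the pair $(N-2,L-1)$ is admissible because $K(u-1)\le2(N-2)$. Its cost is at most $3u+1$, which is less than $4u$. On the other hand, $g(x)\ge4ux$ for all $x$, so $d_\infty(L-1)\ge4u$. ∎

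## IV. Conclusions

We have determined the optimal diversity–multiplexing tradeoff of $L$-stream transmission with a codebook of $K$ precoders, for all antenna numbers and all $K$. Almost every codebook attains it, for joint, linear and decision feedback receivers at once.

When the antenna numbers and $L$ grow in fixed proportions with $L<\min(N_T,N_R)$, the feedback needed to match perfect channel knowledge grows logarithmically under separate decoding and stays bounded under joint decoding. These are statements about high SNR exponents. The constant factors in the outage probability still depend on the design of the codebook.
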